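\documentclass[12pt]{extarticle}
\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\chivec}{\chi_{\mathrm{vec}}}

\begin{document}

\title{A termwise proof of the vector chromatic bound on sums of squares of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.8cm}

\begin{abstract}
Coutinho and Spier showed that, in a graph with $m$ edges, the squares of the positive adjacency eigenvalues add up to at least $2m$ over the vector chromatic number, and so do the squares of the negative ones. We give a simpler proof, which expands one squared norm and bounds it term by term.
\end{abstract}

\bigskip

Throughout, $G$ is a simple graph with $m$ edges and adjacency matrix $A$. For real matrices we write $\langle X,Y\rangle=\sum_{u,v}X_{uv}Y_{uv}$ and $\lVert X\rVert^2=\langle X,X\rangle$. Sums over $u,v$ run through all ordered pairs of vertices, including those with $u=v$.

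Separating the positive from the negative terms in the spectral decomposition gives $A=A^+-A^-$, with $A^+$ and $A^-$ positive semidefinite. The sum $s^-$ of the squared negative eigenvalues and the sum $s^+$ of the squared positive eigenvalues are then
\begin{equation}\label{eq:s}
s^-=\lVert A^-\rVert^2=\lVert A^+-A\rVert^2,
\qquad
s^+=\lVert A^+\rVert^2=\lVert A^-+A\rVert^2 .
\end{equation}

The vector chromatic number $\chivec(G)$ of Karger, Motwani and Sudan \cite{KMS} is the least real $k\geq 2$ for which the vertices can be assigned unit vectors $p_u$ with
\begin{equation}\label{eq:coloring}
\langle p_u,p_v\rangle\leq-\frac{1}{k-1}\qquad\text{whenever $u$ and $v$ are adjacent.}
\end{equation}
It is taken to be $1$ if $G$ has no edges. It is well known (see \cite[Section~3]{Galtman}) that the same number is the optimum of the semidefinite program
\begin{equation}\label{eq:sdp}
\max\bigl\{\langle J,Z\rangle \;:\; \operatorname{tr}Z=1,\ Z\circ\overline{A}=0,\ Z\geq 0,\ Z\succeq 0\bigr\},
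\end{equation}
where $J$ is the all-ones matrix, $\overline{A}=J-I-A$, and $\circ$ is the entrywise product. Our argument can start from either definition without using their equivalence, as the closing remark shows.

The theorem below is due to Coutinho and Spier \cite{CS}. It settled a question of Wocjan, Elphick and Anekstein \cite{WEA}, after Ando and Lin \cite{AL} had obtained the bound for the chromatic number, and Guo and Spiro \cite{GS} for the fractional chromatic number.

\begin{theorem}\label{thm:main}
If $G$ is any graph and $m$ is its number of edges, then
\[
\min\{s^+,s^-\}\geq\frac{2m}{\chivec(G)}.
\]
\end{theorem}

The simplest earlier proofs that we know of are that of Coutinho, Spier and Zhang \cite[Section~2]{CSZ}, based on \eqref{eq:sdp}, and its version based on \eqref{eq:coloring}, given by Liu, Tang and Zhang \cite[Section~1.2]{LTZ}. Both reach $s^-$ through an upper bound on $s^+$:
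\[
(s^+)^2=\langle A,A^+\rangle^2\leq 2m\,\langle A,A^+\circ A^+\rangle\leq 2m\Bigl(1-\frac{1}{\chivec(G)}\Bigr)s^+ .
\]
These steps use the orthogonality of $A^+$ and $A^-$, a Cauchy--Schwarz estimate over the edges, and an inequality for doubly nonnegative matrices. One then cancels $s^+$ and substitutes $s^++s^-=2m$.

We keep from these works the positivity behind the last inequality: the Gram matrix of the $p_u$ has nonnegative inner product with $A^+\circ A^+$. This appears explicitly in \cite{LTZ}, and the Schur square is already in \cite{CS}. Reading \eqref{eq:s} as a squared distance to a positive semidefinite matrix follows Zhang \cite{Zhang}. Our contribution is the observation that this inner product is at most $s^--2m/\chivec(G)$ \emph{term by term}. One completed square thus replaces the chain above and the passage from $s^+$ to $s^-$.

\subsubsection*{An inequality for a single entry}

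\begin{lemma}\label{lem:entry}
Let $k>1$ and let $a,c,x$ be real numbers. Assume that $c\leq 1$, and that $c\leq-1/(k-1)$ if $a\neq0$. Then
\[
c\,x^2\leq (x-a)^2-\frac{a^2}{k}.
\]
\end{lemma}

\begin{proof}
For $a=0$ this follows from $c\leq1$. Otherwise,
\[
(x-a)^2-\frac{a^2}{k}=\frac{\bigl(kx-(k-1)a\bigr)^2}{k(k-1)}-\frac{x^2}{k-1}\geq c\,x^2. \qedhere
\]
\end{proof}

\subsubsection*{Summing over the entries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $m>0$. Let $k=\chivec(G)$ and choose unit vectors $p_u$ satisfying \eqref{eq:coloring}. As $A^+$ is positive semidefinite, there are vectors $x_u$ with $A^+_{uv}=\langle x_u,x_v\rangle$. Lemma~\ref{lem:entry} applies to every pair $u,v$, with $a=A_{uv}$, $c=\langle p_u,p_v\rangle$ and $x=A^+_{uv}$. Hence, by \eqref{eq:s},
\begin{align}
0\leq\Bigl\lVert\sum_u p_u\otimes x_u\otimes x_u\Bigr\rVert^2
&=\sum_{u,v}\langle p_u,p_v\rangle\,(A^+_{uv})^2 \nonumber\\
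&\leq\sum_{u,v}\Bigl((A^+_{uv}-A_{uv})^2-\frac{(A_{uv})^2}{k}\Bigr)
= s^--\frac{2m}{k}. \label{eq:chain}
\end{align}
The same computation, with $-A$ and $A^-$ in place of $A$ and $A^+$, gives $0\leq s^+-2m/k$.
\end{proof}

\begin{remark}
If \eqref{eq:sdp} is taken as the definition, the vectors $p_u$ can be replaced by the matrix constructed in \cite[Lemma~2]{CS}. Let $m>0$ and let $k$ be the optimum of \eqref{eq:sdp}. Writing $e_u$ for the standard basis vectors, the matrix $\frac12(e_u+e_v)(e_u+e_v)^T$ is feasible for any edge $\{u,v\}$, so $k\geq2$. Put
\[
Z=A^+\circ A^++\sum_{\{u,v\}\in E(\overline{G})}(A^+_{uv})^2\,(e_u-e_v)(e_u-e_v)^T .
\]
Then $Z\geq0$ and $Z\circ\overline{A}=0$. Also $Z\succeq0$, because $A^+\circ A^+$ is the Gram matrix of the vectors $x_u\otimes x_u$. Therefore $\langle J,Z\rangle\leq k\operatorname{tr}Z$, that is,
\[
0\leq\operatorname{tr}Z-\frac{\langle A,Z\rangle}{k-1}=\sum_{u,v}c_{uv}\,(A^+_{uv})^2,
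\]
where $c_{uv}=-1/(k-1)$ for adjacent $u,v$, and $c_{uv}=1$ for all other pairs. Lemma~\ref{lem:entry} with $c=c_{uv}$ bounds this sum by $s^--2m/k$, exactly as in \eqref{eq:chain}. The bound for $s^+$ again follows on replacing $A$ and $A^+$ by $-A$ and $A^-$ in the entries being summed.
\end{remark}

\end{document}
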